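# Critical atom number for the breakdown of Aharonov–Bohm caging in flat-band Rydberg lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipolar exchange has been observed to release pairs of Rydberg atoms from the Aharonov–Bohm (AB) cages of a synthetic rhombic lattice. Here, we determine analytically when this breakdown occurs, for any number of atoms and for exchange of any finite range $R$ along the lattice. Caging is controlled by the difference between the exchange rates on the two arms of each plaquette. If that difference is confined to one side of each hub site, any number of atoms stays caged at every interaction strength. Otherwise there is a critical atom number $N_*$ between $2$ and $R+1$, and every value in this range occurs. Two-body interactions can therefore cage any $n-1$ atoms exactly while $n$ atoms travel ballistically. For couplings of uniform sign we prove a complete dichotomy: every initial configuration is either strictly confined or overlaps a dispersive bound state of all its atoms, however weak the interaction. The value of $N_*$ holds for almost all couplings of mixed sign as well, and the criterion for pairs holds without exception.

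---

Destructive interference can remove all dispersion from a lattice. In the rhombic chain with $\pi$ flux per plaquette every band is flat, and a particle stays within a few sites of its starting point [1]. On-site interactions defeat this AB caging by letting pairs move together [2], an effect seen with microwave photons on a single plaquette [3]. Later theory found local conservation laws behind the pair transport [4,5], as well as fine-tuned interactions that restore caging [6,7].

Recently, Chen *et al.* built the rhombic lattice from microwave-coupled Rydberg levels and observed that dipolar exchange breaks the caging of two atoms once it is comparable to the hopping [8]. Pan *et al.* examined the same two-atom system through numerics and low-order path sums [9]. They found that uniform nearest-neighbor exchange preserves the cage, that the inhomogeneous exchange of the experiment breaks it, and that its long-range part alone does not.

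These studies leave open which exchange interactions cause transport, whether a minimum strength is needed, and whether caging of pairs implies caging of larger arrays. Here, we answer all three questions for an extended lattice. The answer to the last is no, but it is enough to test $R+1$ atoms. All proofs are given in the Supplemental Material.

We consider $N$ pinned atoms and set $\hbar=1$. Each atom carries an infinite rhombic chain with hub sites $a_m$ and rim sites $b_m,c_m$. At $\pi$ flux, the model of Ref. [8] with resonant exchange reads

$$
H=\sum_A h_A+\sum_{A<B}J_{AB}W_{AB},\tag{1}
$$

$$
h=\frac{\Omega}{2}\sum_m\Big[|a_m\rangle\big(\langle b_m|+\langle c_m|\big)+|a_{m+1}\rangle\big(\langle b_m|-\langle c_m|\big)+\text{h.c.}\Big],
$$

$$
W=\sum_{m,p}\sum_{j=b,c}V^{j}_{s}\,\big(|a_m,j_p\rangle\langle j_p,a_m|+\text{h.c.}\big),\qquad s=p+\tfrac12-m .
$$

The half-integer $s$ is the offset of plaquette $p$ from hub $m$. The real rates $V_s^j$ vanish unless $|s|<R$, so $R=1$ is nearest-neighbor exchange. We take $\Omega\neq0$ and allow arbitrary $J_{AB}>0$. This includes the full $1/r^3$ interaction of any planar array perpendicular to the quantization axis.

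It is convenient to use the states $r_p=(b_p+c_p)/\sqrt2$ and $l_{p+1}=(b_p-c_p)/\sqrt2$. Then $h$ splits into disconnected cells $l_m$–$a_m$–$r_m$ with hopping $g=\Omega/\sqrt2$. The exchange rates enter through

$$
u_s=\tfrac12(V^b_s+V^c_s),\qquad d_s=\tfrac12(V^b_s-V^c_s),\qquad D=\{s:\ d_s\neq0\}.\tag{2}
$$

The $u_s$ terms swap two atoms and leave every cell population unchanged. The $d_s$ terms also convert $r_p\leftrightarrow l_{p+1}$, and so move population between cells.

The cell populations therefore obey a classical rule. Place $N$ tokens on the integers, with multiple occupancy allowed.

> A token may hop between cells $p$ and $p+1$, in either direction, if another token occupies cell $p+\tfrac12-s$ for some $s\in D$.

A *class* is the set of all arrangements reachable from a given one. We define $N_*$ as the smallest number of tokens that has an infinite class, with $N_*=\infty$ if there is none. Similar facilitated rules appear in particle-conserving East models [10] and in kinetically constrained lattice gases, where mobile clusters are a standard tool [11].

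A *configuration* $x$ is a product state with each atom on one of the sites $l_m,a_m,r_m$. We give these sites the coordinates $3m-1,3m,3m+1$ and write $X$ for the sum of the atomic coordinates. We call $x$ *confined* if $e^{-iHt}|x\rangle$ is supported on a fixed finite set of configurations for all $t$. We call it *ballistic* if

$$
\liminf_{t\to\infty}\ t^{-2}\big\langle (X-X(x))^2\big\rangle_t>0 .\tag{3}
$$

We say that $N$ atoms are *caged* if all their configurations are confined.

An infinite class does not by itself imply quantum transport, because further interference could block it. Our first result controls this possibility. We call the couplings *sign-coherent* if the nonzero $u_s$ share one sign and the nonzero $d_s$ share one sign.

**Result 1 (confined or ballistic).** *Let $x$ be a configuration of any number of atoms.*

*(a) If its class is finite, $x$ is confined for all values of the couplings.*

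*(b) If its class is infinite and the couplings are sign-coherent, $x$ is ballistic. It overlaps a dispersive band in which all $N$ atoms are bound together.*

*(c) If its class is infinite, then for almost all values of the $u_s$ and of the $d_s$ with $s\in D$, $x$ is not confined. For $N=N_*$ it is then ballistic.*

No condition on $V/\Omega$ appears. Part (a) also holds when the exchange rates vary along the lattice or in time, provided $D$ contains every offset with unequal rates. Bound "strings" were predicted earlier for dispersive synthetic lattices [12]. In part (b) they form out of atoms that cannot move on their own.

Result 1 reduces the breakdown of caging to the value of $N_*$, for which we find the following.

**Result 2 (critical atom number).**

*(a) $N_*=\infty$ if and only if $D$ does not contain offsets of both signs.*

*(b) Otherwise $2\le N_*\le R+1$, and $N_*=2$ if and only if $d_sd_{-s}\neq0$ for some $s$.*

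*(c) For $D_L=\{\tfrac12,\ \tfrac12-L\}$ with integer $L\geq1$, $N_*=L+1$. Every value from $2$ to $R+1$ therefore occurs at range $R$.*

For sign-coherent couplings, and for almost all others, $N$ atoms are thus caged exactly when $N<N_*$. In two central cases we can remove both qualifications.

**Result 3 (arbitrary signs).** *For all real couplings:*

*(a) Two atoms are caged if and only if $d_sd_{-s}=0$ for every $s$. Otherwise some pair configuration is ballistic.*

*(b) If $D=D_L$, then any $L$ or fewer atoms are caged, while $L+1$ atoms prepared on a single hub are ballistic.*

For $D_2=\{\frac12,-\frac32\}$, for example, no two-atom experiment can show unbounded transport. Three atoms prepared on one hub, as the pairs were in Ref. [8], spread ballistically. To our knowledge, such an adjustable atom-number threshold has not been reported for AB cages.

We now specialize to nearest-neighbor exchange and abbreviate $u_{\pm1/2},d_{\pm1/2}$ as $u_\pm,d_\pm$. There are three cases.

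- If $d_+=d_-=0$, every cell population is conserved, as in many-body flat-band localization [6]. This extends the uniform-exchange finding of Ref. [9] to all $N$.
- If exactly one of $d_\pm$ is nonzero, the exchange is inhomogeneous but causes no transport. The cage of $N$ atoms prepared on one hub grows, to at most $N$ cells.
- If $d_+d_-\neq0$, two atoms prepared on one hub are ballistic. For sign-coherent couplings, so is any larger number.

In the last case we also obtain the exact pair dispersion, Eq. (S7). For $J_{AB}=1$ and weak interactions, the two bound bands near energy $2\Omega$ are

$$
E(\kappa)=2\Omega+\frac{3U\pm\sqrt{U^2+8\,|d_++d_-e^{i\kappa}|^2}}{16}+O\!\Big(\frac{V^2}{\Omega}\Big),\tag{4}
$$

where $U=u_++u_-$ and $\kappa$ is the pair quasimomentum per cell. The rates around the initial hub in Ref. [8] are approximately $\{-\frac14,-\frac12\}V$ on one side and $\{1,\frac12\}V$ on the other. Repeating them periodically gives a bandwidth $(9-\sqrt{17})V/128\approx0.04\,V$. In this model, the caging seen at weak interactions is a finite-time effect that ends on a timescale proportional to $1/V$.

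Long-range exchange follows the same criterion. If $d_{\pm1/2}=0$, atoms prepared on one hub never leave their cell, which confirms to all orders the behavior found in Ref. [9]. Long-range exchange alone can nevertheless break caging. For $D=\{\pm\frac32\}$, the mobile pairs are those that start one or two cells apart.

These results suggest concrete level schemes. Hubs $n\,{}^1S_0$ with rims $n\,{}^1P_1$, $m_J=\pm1$, have $V^b=V^c$ by symmetry. Within the resonant-exchange model they cage any number of atoms, regardless of how the dipole moments scale with $n$. The sign-coherent pattern is also available: in Table SI of Ref. [8], the hubs $6,3,0$ and the rim pairs $(7,8)$ and $(10,11)$ all have $V^b\approx2V^c>0$. Realizing $3\le N_*<\infty$ would require tuning selected rate differences to zero.

Our statements concern the infinite chain and omit state-changing dipolar terms. For mixed signs, two questions remain open. One is whether the measure-zero exceptions allowed by Result 1(c) actually occur. The other is whether all unconfined configurations with $N>N_*$ are ballistic.

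---

# Supplemental Material

## ADDITIONAL THEORETICAL DETAILS

### Reduction to facilitated hopping

On plaquette $p$, write $r=r_p$ and $l=l_{p+1}$. Then

$$
V^b_s|b\rangle\langle b|+V^c_s|c\rangle\langle c|=u_s\big(|r\rangle\langle r|+|l\rangle\langle l|\big)+d_s\big(|r\rangle\langle l|+|l\rangle\langle r|\big).
$$

Hence $H$ has three kinds of matrix elements, together with their transposes:

- $g$, for $l_m\to a_m$ or $a_m\to r_m$ on one atom;
- $J_{AB}u_s$, for swapping an atom on $a_m$ with one on $r_p$ or $l_{p+1}$;
- $J_{AB}d_s$, for $|a_m,r_p\rangle\to|l_{p+1},a_m\rangle$, with the two atoms in either order.

Only the third kind changes cell populations, and it performs an allowed token hop. A class contains at most $3^NN!$ configurations per arrangement, so Result 1(a) follows. This argument does not use the values of the matrix elements.

Call two configurations connected if they are joined by a sequence of nonzero matrix elements. Every token hop can be realized: move the facilitating atom to its hub, move the hopping atom to the appropriate rim, and apply the $d_s$ term. Each connected *component* therefore projects onto a full class.

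The first and third kinds of element change $X$ by $\pm1$, and the second conserves it. We accordingly write $H=H_++H_0+H_-$.

### Structure of the classes

**Lemma 1.** *Fix $N$ and $D$.*

*(i) The finite classes have uniformly bounded size.*

*(ii) There are finitely many infinite classes. Each is invariant under translation by some number $\tau\ge1$ of cells.*

*(iii) For $N=N_*$, the arrangements in an infinite class have bounded diameter.*

*The same statements hold for components.*

*Proof.* We use induction on $N$, starting from a single token, which cannot move. Let $K$ bound the sizes of all finite classes with fewer than $N$ tokens. A group of tokens in such a class never extends more than $K$ cells beyond its initial range.

Call an arrangement *wide* if two consecutive tokens are more than $2K+R$ cells apart. Such a gap divides the tokens into two groups. There are three types of class.

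1. The class contains a wide arrangement whose two groups both have finite classes. The groups never come within $R$ cells of each other, so neither facilitates the other. The class has at most $K^2$ elements.

2. The class contains a wide arrangement in which one group has an infinite class $C'$. By induction, $C'$ is invariant under a translation, so this group can bring a token to any cell. It can therefore facilitate any hop of the remaining tokens. The class then contains every arrangement made of a member of $C'$ and arbitrary positions for the rest, so it is determined by $C'$. There are finitely many such classes, and none for $N=N_*$.

3. The class contains no wide arrangement. Up to translation there are only finitely many such arrangements, say $Q$. If the class contains no two translates of one arrangement, it has at most $Q$ elements. Otherwise it is invariant under a translation by some $\tau$, and all translates of that arrangement lie in at most $\tau$ classes. So this type includes only finitely many infinite classes.

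Translation permutes the finitely many infinite classes, so each has a period. At most $3^NN!$ components lie above each class, and the same conclusions follow for them. ∎

### A criterion for ballistic motion

Let $C$ be an infinite component with period $\tau$, and let $x\in C$. Write $[y]$ for the set of translates of $y$ by multiples of $\tau$ cells. The Bloch transform

$$
\psi(k,[y])=\sum_{y'\in[y]}e^{-ik[X(y')-X(x)]}\psi(y'),\qquad |k|\le\frac{\pi}{3N\tau},
$$

turns $X-X(x)$ into $i\partial_k$. It turns $H$ into the bounded analytic family

$$
H(k)=e^{-ik}H_++H_0+e^{ik}H_-
$$

acting on $\ell^2(C/\tau)$. The initial state becomes the $k$-independent basis vector $[x]$.

**Lemma 2.** *(i) Suppose that on some interval of $k$, $H(k)$ has a smooth normalized eigenvector $v(k)$ with eigenvalue $E(k)$, such that $E'(k)\neq0$ and $\langle v(k)|[x]\rangle\neq0$. Then $x$ is ballistic.*

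*(ii) For $N=N_*$, every configuration that is not confined is ballistic.*

*Proof.* (i) Differentiating $\langle v|\psi_t\rangle=e^{-iEt}\langle v|[x]\rangle$ gives

$$
\|\partial_k\psi_t\|\ge t\,|E'|\,|\langle v|[x]\rangle|-2\|v'\| .
$$

Squaring at large $t$ and integrating over a compact subinterval gives Eq. (3).

(ii) By Lemma 1(iii), $H(k)$ is a finite Hermitian matrix. By Rellich's theorem [13], its eigenvalues and orthonormal eigenvectors can be chosen analytic for real $k$. Suppose that every branch whose overlap with $[x]$ is not identically zero is flat. Then $f(H)|x\rangle=0$ for some nonzero polynomial $f$. The evolution stays in the span of finitely many vectors $H^n|x\rangle$, each of finite support, so $x$ is confined. If $x$ is not confined, some overlapping branch is therefore nonconstant, and (i) applies. ∎

### Derivation of the dispersive $N$-atom bound state

We prove Result 1(b). First we make all entries of $H$ nonnegative, using three operations that preserve the populations of all configurations:

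- Since $H$ is real, $H\to-H$ only conjugates the amplitudes.
- The gauge factor $(-1)^{\text{sum of cell indices}}$ reverses all $d_s$.
- The gauge factor $(-1)^{\text{number of atoms on hubs}}$ reverses $g$.

For a component $C$, let $\lambda_C$ be the norm of $H$ on $\ell^2(C)$. Because the entries are nonnegative, $\lambda_C$ is also the top of the spectrum. For infinite $C$, the entries of $H(k)$ are bounded in modulus by those of $H(0)$, so $\lambda_C=\|H(0)\|$.

We show by induction on the number of atoms that, for every subset of the atoms, every component $C$ and every $x\in C$,

$$
\langle x|e^{\beta H}|x\rangle\ge c\,\beta^{-1/2}e^{\beta\lambda_C}\qquad(\beta\ge1),\tag{S1}
$$

where $c>0$ may depend on $x$. For finite $C$, and hence for one atom, this follows from the Perron–Frobenius theorem. Now let $C$ be infinite, and assume (S1) for fewer atoms.

*Step 1: splitting the atoms strictly lowers the top energy.* For a nonempty proper subset $S$ of the atoms, write $H=H^S+W^S$, where $W^S$ is the exchange between $S$ and its complement. Both terms have nonnegative entries. The set $C$ is a union of components $C_1\times C_2$ of $H^S$, on which $H^S$ has norm $\lambda_{C_1}+\lambda_{C_2}\le\lambda_C$.

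Each such product contains a configuration $z$ with $w=\langle y|W^S|z\rangle>0$ for some $y$. If $C_1\times C_2\ne C$, this follows from the connectedness of $C$. If $C_1\times C_2=C$, one factor is infinite. That group can place an atom on any hub, and so can facilitate a hop in the other group.

For $E>\lambda_C$, let $G(E)$ and $G^S(E)$ be the diagonal elements at $z$ of $(E-H)^{-1}$ and $(E-H^S)^{-1}$. Every term in the Neumann series for $G$ is nonnegative. Keep only those terms made of $H^S$ loops at $z$, separated by excursions $z\to y\to z$ through $W^S$. This gives

$$
\infty>G(E)\ge G^S(E)\sum_{j\ge0}\big[w^2G^S(E)/E\big]^j .
$$

Thus $G^S(E)<E/w^2$ for all $E>\lambda_C$. On the other hand, applying (S1) to both groups gives

$$
G^S(E)\ge c'\int_1^\infty\frac{d\beta}{\beta}\,e^{-\beta(E-\lambda_{C_1}-\lambda_{C_2})},
$$

which diverges as $E\downarrow\lambda_{C_1}+\lambda_{C_2}$. Hence $\lambda_{C_1}+\lambda_{C_2}<\lambda_C$.

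By Lemma 1, these sums take only finitely many values. Indeed, there are finitely many infinite components, and the finite ones give matrices of bounded size with entries from a finite set. The maximum $\Sigma$ of the sums over all splittings therefore satisfies

$$
\Sigma<\lambda_C .\tag{S2}
$$

*Step 2: the top energy is isolated.* We use the localization argument of the Hunziker–van Winter–Zhislin theorem [14]. With $X_A$ the coordinate of atom $A$, define

$$
\Gamma_S=\max\Big\{0,\ \min_{B\notin S}X_B-\max_{A\in S}X_A-3R\Big\},\qquad \chi_S=\Gamma_S\Big/\Big(\sum_{S'}\Gamma_{S'}^2\Big)^{1/2}.
$$

On configurations of large diameter $>\rho$, some $\Gamma_S$ is at least $\rho/N-3R$. There the $\chi_S$ are well defined and translation invariant, and $\sum_S\chi_S^2=1$. Each $\chi_S$ changes by $O(1/\rho)$ across a matrix element of $H$, and $W^S\chi_S=0$.

For $f\in\ell^2(C/\tau)$ supported on these configurations,

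$$
\langle f|H(0)|f\rangle-\sum_S\langle\chi_Sf|H(0)|\chi_Sf\rangle=\frac12\sum_{y,z}\bar f_y\,H(0)_{yz}\,f_z\sum_S\big[\chi_S(y)-\chi_S(z)\big]^2=O(\rho^{-2})\|f\|^2 .
$$

Each term of the sum on the left involves only $H^S(0)$ and is at most $\Sigma\|\chi_Sf\|^2$. Hence $\langle f|H(0)|f\rangle\le[\Sigma+O(\rho^{-2})]\|f\|^2$.

Only finitely many elements of $C/\tau$ have diameter at most $\rho$. The essential spectrum of $H(0)$ therefore lies at or below $\Sigma$. By (S2), $\lambda_C$ is an isolated eigenvalue. Since $H(0)$ is nonnegative and connected, this eigenvalue is simple and its eigenvector $v(0)$ is strictly positive. The eigenvector is normalizable in the relative coordinates, so it binds all $N$ atoms.

*Step 3: closing the induction.* A simple isolated eigenvalue of an analytic family continues analytically, together with its eigenvector [13]. This gives $\lambda(k)$ and $v(k)$ near $k=0$. Since $\lambda(k)\le\lambda_C$, we have $\lambda'(0)=0$ and $\lambda(k)\ge\lambda_C-c''k^2$. Also, $|\langle v(k)|[x]\rangle|$ is bounded below near $k=0$. Integrating $|\langle v(k)|[x]\rangle|^2e^{\beta\lambda(k)}$ over this neighborhood proves (S1).

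*Step 4: the band is dispersive.* Suppose $\lambda(k)=\lambda_C$, and write $v=v(k)$. Then

$$
\lambda_C=\langle v|H(k)|v\rangle\le\big\langle|v|\,\big|H(0)\big|\,|v|\big\rangle\le\lambda_C .
$$

Equality forces $|v|=v(0)$. It also forces $\bar v_{[y]}\,e^{-ik[X(y)-X(z)]}\,v_{[z]}>0$ for every nonzero matrix element $z\to y$. Multiplying these numbers along a path from $x$ to its translate by $\tau$ cells gives $e^{-3iN\tau k}=1$. This fails for small $k\ne0$. Thus $\lambda(k)$ is not constant, and Lemma 2(i) proves Result 1(b). ∎

For Result 1(c), fix $\Omega$ and the $J_{AB}$, and take $g>0$ by the gauge choice above. Consider the component of $x$ when all $u_s$ and all $d_s$ with $s\in D$ are positive. For each $y$ in this infinite set, some $\langle y|H^n|x\rangle$ is positive. That matrix element is therefore a nonzero polynomial in the couplings. Outside a countable union of zero sets of such polynomials, which has measure zero, $x$ reaches every $y$. Lemma 2(ii) gives the statement for $N=N_*$. ∎

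### Derivation of the critical atom number

*One-sided exchange.* Suppose all $s\in D$ are positive. The facilitator of a hop between $p$ and $p+1$ then sits at or to the left of $p$, so the leftmost occupied cell is conserved. No class is invariant under a translation, and Lemma 1(ii) gives $N_*=\infty$. Negative offsets follow by reflection.

To bound the cage, order the tokens as $y_1\le\dots\le y_N$. Just after the $j$th token hops to the right, $y_j\le y_{j-1}+R$. Tokens that start in cell $0$ therefore satisfy $0\le y_j\le(j-1)R$. For $R=1$ they occupy at most $N$ cells.

*Two-sided exchange.* Let $D$ contain $p+\frac12$ and $-(q+\frac12)$, with integers $0\le p,q\le R-1$. By reflection we may assume $p\le q$. Put $M=p+q+1$, and let $\nu/n$ be the fraction of least denominator in the open interval $\big(\frac pM,\frac{p+1}M\big)$.

We claim that $n\le q+2$. The two neighbors of $\nu/n$ in the Farey sequence of order $n$ have denominators $n_1,n_2$ with $n_1+n_2=n$, and they differ by $1/(n_1n_2)$ [15]. They lie on opposite sides of the interval, so $n_1n_2\le M\le2q+1$.

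- If $n_1,n_2\ge2$, then $n\le2+n_1n_2/2$, so $n\le q+2$.
- If the left neighbor is $0/1$, the right one is $1/n_2\ge(p+1)/M$. Hence $n_2\le q+1$.
- If the right neighbor is $1/1$, the left one is $(n_1-1)/n_1\le p/M<\frac12$. Hence $n=2$.

This proves the claim.

Now list $\nu$ copies of $-(q+\frac12)$ and $n-\nu$ copies of $p+\frac12$ as $s_1,\dots,s_n$. Their sum is $n(p+\frac12)-\nu M$, which has modulus less than $n/2$. It can therefore be written as $\frac12\sum_i\epsilon_i$, with signs $\epsilon_i=\pm1$ that are not all equal. Place $n$ tokens at integers satisfying

$$
y_i-y_{i-1}=s_i-\epsilon_i/2,\tag{S3}
$$

with indices taken modulo $n$. This is consistent because the right sides sum to zero.

Token $i$ can hop one cell to the right if token $i-1$ is at $y_{i-1}+(1-\epsilon_i)/2$. So token $i$ must move before token $i-1$ when $\epsilon_i=+1$, and after it when $\epsilon_i=-1$. Since the signs are not all equal, these requirements contain no cycle and can all be met. The whole cluster then advances by one cell. Hence $N_*\le n\le R+1$.

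*Pairs.* If $D$ contains both $s$ and $-s$, the construction with $p=q$ gives $n=2$. Conversely, the separation of two tokens can grow from $\delta$ to $\delta+1$ in only two ways. The right token can hop, which needs $\delta+\frac12\in D$, or the left token can hop, which needs $-\delta-\frac12\in D$. If these options are never both available, $y_1+y_2$ is a function of $\delta$ within each class. No class is then invariant under a translation, so $N_*>2$. This completes Results 2(a) and 2(b).

*The family $D_L$.* The bound above, with $R=L$, gives $N_*\le L+1$. For the lower bound, let $N\le L$. The case $L=1$ is trivial, so take $L\ge2$. Define

$$
\varphi(j)=\frac{Nj}{L}+\sum_{i=1}^N\Big\lceil\frac{y_i-j}{L}\Big\rceil,\qquad \Phi=\max_{j\in\mathbb Z}\varphi(j).\tag{S4}
$$

The function $\varphi$ has period $L$ and satisfies $\varphi(j-1)-\varphi(j)=n_j-N/L$, where $n_j$ counts the tokens in cells congruent to $j$ modulo $L$.

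A hop from $p$ to $p+1$ needs a second token at $p$ or at $p+L$. Before the hop we therefore have $n_p\ge2$, and hence $\varphi(p-1)\ge\varphi(p)+1$. The hop raises $\varphi(j)$ by one for $j\equiv p \pmod L$ and changes no other value. It thus leaves $\Phi$ unchanged. Leftward hops are inverses of rightward hops, so $\Phi$ is conserved.

A translation by one cell, however, increases $\Phi$ by $N/L$. No class is invariant under a translation, and all classes are finite by Lemma 1(ii). This proves Result 2(c). ∎

### Couplings of arbitrary sign

The part of $H^n|x\rangle$ in which $X$ has increased by $n$ is exactly $H_+^n|x\rangle$. If this vector is nonzero for every $n$, then $x$ is not confined. The operator $H_+$ does not contain the $u_s$.

*Proof of Result 3(b).* Caging for $N\le L$ follows from Results 1(a) and 2(c). Now start $L+1$ atoms on $a_0$ and consider only rightward hops. Call a hop *short* if it uses $s=\frac12$ and *long* if it uses $s=\frac12-L$.

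The occupied cells always form an interval. A short hop preserves this property and leaves the left end fixed. A long hop requires the interval to span $L+1$ cells, each of which then holds one token. It moves the leftmost token and advances the left end by one.

The final configuration of a path therefore fixes its number of long hops, which equals the left end. It also fixes the total number of hops, which equals the sum of the cell indices, and hence the number of microwave steps. All paths contributing to $\langle y|H_+^n|x\rangle$ carry the same monomial in $g$, $d_{1/2}$ and $d_{1/2-L}$, multiplied by positive factors $J_{AB}$. They cannot cancel.

Paths of every length exist. Either some cell holds two tokens, or the interval has full length, so a rightward hop is always available. Starting with all atoms on hubs, that hop is carried out by the three steps $a\to r\to l\to a$, after which all atoms are on hubs again. Hence $H_+^n|x\rangle\ne0$ for all $n$, and Lemma 2(ii) applies. ∎

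*Proof of Result 3(a).* If $d_sd_{-s}=0$ for all $s$, caging follows from Results 1(a) and 2(b). Otherwise put $d^\pm_\delta=d_{\pm(\delta+1/2)}$ for $\delta\ge0$. Work modulo translations, and write $S(i,j)=|i,j\rangle+|j,i\rangle$. Define

$$
O_\delta=S(a_m,l_{m+\delta+1}),\qquad I_\delta=S(l_m,a_{m+\delta}).
$$

From either state, the first two applications of $H_+$ are microwave steps. The third is an exchange step, or else it puts both atoms on $r$ sites, where $H_+$ annihilates the state. Dropping such states, $T=H_+^3/(g^2J_{AB})$ acts as

$$
\begin{aligned}
TO_\delta&=2d^-_\delta I_\delta+d^+_{\delta+1}O_{\delta+1},\\
TI_\delta&=2d^+_\delta O_\delta+d^-_{\delta-1}I_{\delta-1}\quad(\delta\ge1),\\
TI_0&=3d^+_0O_0 .
\end{aligned}\tag{S5}
$$

Choose a maximal run $\delta_0\le\delta\le\delta_1$ on which $d^+_\delta d^-_\delta\ne0$, and let $\Pi$ project onto its states. A path that leaves the run and returns acquires a factor $d^+_\delta d^-_\delta$ with $\delta=\delta_1+1$ or $\delta=\delta_0-1$. That factor vanishes, so $\Pi T^n\Pi=(\Pi T\Pi)^n$.

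Divide each row $O_\delta$ of $\Pi T\Pi$ by $d^+_\delta$, and each row $I_\delta$ by $d^-_\delta$. The resulting matrix splits into the following blocks:

- the scalar $2$ or $3$, for $I_{\delta_0}\to O_{\delta_0}$;
- the scalar $2$, for $O_{\delta_1}\to I_{\delta_1}$;
- the matrix $\begin{pmatrix}2&1\\1&2\end{pmatrix}$, for each $(O_\delta,I_{\delta+1})\to(I_\delta,O_{\delta+1})$.

All blocks are invertible, so $H_+^nO_{\delta_0}\ne0$ for every $n$. At least one of the two configurations in $O_{\delta_0}$ is therefore not confined. Since $N_*=2$, Lemma 2(ii) shows that it is ballistic. ∎

### Exact pair dispersion for nearest-neighbor exchange

Take $R=1$ and $J_{AB}=1$, and work in the exchange-symmetric sector. The interaction acts on four normalized symmetric states per cell:

$$
e_1=(a_m,r_m),\quad e_2=(a_m,l_{m+1}),\quad e_3=(a_{m+1},l_{m+1}),\quad e_4=(a_{m+1},r_m).
$$

It equals $W_+$ on $(e_1,e_2)$ and $W_-$ on $(e_3,e_4)$, where $W_\pm=\begin{pmatrix}u_\pm&d_\pm\\d_\pm&u_\pm\end{pmatrix}$.

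Within a cell, $h$ couples $a$ to $(l+r)/\sqrt2$ with strength $\Omega$ and annihilates $(r-l)/\sqrt2$. Put $G_n=E/(E^2-n^2\Omega^2)$. The free two-atom resolvent on the four states is then

$$
\mathcal G=\begin{pmatrix}\alpha&\eta\\\eta^\dagger&\alpha\end{pmatrix},\qquad \alpha=\mathrm{diag}(\alpha_1,\alpha_2),\quad \eta=\mathrm{diag}(\eta_1e^{i\kappa},\eta_2),
$$

$$
\alpha_1=\frac{G_2+G_1}{2},\quad \eta_1=\frac{G_2-G_1}{2},\quad \alpha_2=\frac{G_2+2G_1+G_0}{4},\quad \eta_2=\frac{G_2-G_0}{4}.
$$

Energies other than $0,\pm\Omega,\pm2\Omega$ are the solutions of $\det[1-(W_+\oplus W_-)\mathcal G]=0$. Define $w_\pm=u_\pm^2-d_\pm^2$ and $\Delta_\pm=1-u_\pm(\alpha_1+\alpha_2)+w_\pm\alpha_1\alpha_2$. The determinant equals $\Delta_+\Delta_-\det(1-t_+\eta\,t_-\eta^\dagger)$, with

$$
t_\pm=(1-W_\pm\alpha)^{-1}W_\pm=\frac1{\Delta_\pm}\begin{pmatrix}u_\pm-w_\pm\alpha_2&d_\pm\\d_\pm&u_\pm-w_\pm\alpha_1\end{pmatrix}.\tag{S6}
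$$

Expanding the $2\times2$ determinant gives the dispersion relation at any $V/\Omega$:

$$
\begin{aligned}
2\eta_1\eta_2\,d_+d_-\cos\kappa={}&\Delta_+\Delta_-+\eta_1^2\eta_2^2\,w_+w_-\\
&-\eta_1^2(u_+-w_+\alpha_2)(u_--w_-\alpha_2)\\
&-\eta_2^2(u_+-w_+\alpha_1)(u_--w_-\alpha_1).
\end{aligned}\tag{S7}
$$

The quasimomentum enters only through the product $d_+d_-$, in agreement with Result 3(a).

For weak interactions, set $E=2\Omega+\varepsilon$. To leading order, $\alpha_1=\eta_1=1/(4\varepsilon)$ and $\alpha_2=\eta_2=1/(8\varepsilon)$. The terms of order $\varepsilon^{-3}$ and $\varepsilon^{-4}$ in Eq. (S7) cancel, leaving

$$
(8\varepsilon)^2-3U(8\varepsilon)+2U^2-2\,|d_++d_-e^{i\kappa}|^2=0 .
$$

Its two roots give Eq. (4).
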